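\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Continuity of optimal transport for all subcritical Liouville measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the quadratic optimal transport from a planar Gaussian multiplicative chaos to Lebesgue measure is given by a continuous map, for every subcritical parameter $\gamma\in(0,2)$. This covers the area measure of Liouville quantum gravity. For $\gamma<\sqrt2$ we furthermore show that the map is a homeomorphism. The flat metric that Rhodes and Vargas attached to the chaos in this range is therefore defined everywhere and induces the Euclidean topology. It does not satisfy the KPZ relation that they conjectured for it.
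\end{abstract}

\tableofcontents

\section{Introduction}

The regularity theory of optimal transport, which goes back to Caffarelli \cite{Caf}, is built on comparing the masses of nested convex sets. It applies to densities bounded above and below, and more generally to measures that are doubling on ellipsoids \cite{JS,FJh}. In the plane, one-sided bounds on the densities already give continuity of the transport map \cite{Ale,FL}, and a version of this fact for measures that satisfy such bounds only above a fixed scale was found in \cite{JMM}.

Gaussian multiplicative chaos \cite{Kah}, formally $e^{\gamma X(z)}\,dz$ for a log-correlated field $X$, falls outside all of these results. In the plane it exists for $\gamma\in(0,2)$, and when $X$ is a Gaussian free field it is the area measure of Liouville quantum gravity \cite{DS}. It is not doubling, and it lives on a set of dimension $2-\gamma^2/2$, which tends to $0$ as $\gamma\to2$.

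Its transport to Lebesgue measure was studied by Rhodes and Vargas \cite{RV13}, in response to a question of Izyurov, who asked for a Riemannian metric having the chaos as its volume form. For $\gamma<\sqrt2$ they obtained an optimal map $T$ on an unspecified set of full measure, and hence a flat metric $|T(z)-T(z')|$ on an abstract completion of that set. For $\gamma\geq\sqrt2$ they replaced the optimal map by a composition of several maps. Citing the lack of estimates on $T$, they left open whether their metric obeys the KPZ relation \cite[Sec.~3.1]{RV13}. We are not aware of a published continuity result for $T$ for any $\gamma>0$.

Here we prove that $T$ exists and is continuous up to the boundary in the entire subcritical range. The difficulty is that the chaos has points of local dimension as small as $(2-\gamma)^2/2$. When $\gamma>2-\sqrt2$, a strip of width $w$ through such a point carries far more mass than $w$, and an upper bound on the mass of strips is exactly what the classical planar argument needs. We do not try to bound these masses. We show instead that a discontinuity of $T$ would produce an infinite family of almost collinear points, and we exclude such families by a first moment computation.

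To state the result, let $X$ be a centred Gaussian field on a domain $U\subset\R^2$ with covariance
\[
-\log|z-z'|+g(z,z')\;,\qquad g\in H^{2+\eps}_{\rm loc}(U\times U)\ \text{ for some }\eps>0\;.
\]
The Dirichlet free field is an example, with $g$ smooth. Let $\mu_X$ be the chaos of $X$ with parameter $\gamma$. We call a pair of probability measures $(\nu,\lambda)$ \emph{admissible} if
\[
\nu=f\,\one_\Omega\,\mu_X\;,\qquad \lambda=f'\,\one_{\Omega'}\,dp\;,
\]
where $\Omega$ is a bounded Lipschitz domain with $\bar\Omega\subset U$, the set $\Omega'$ is bounded, open and strictly convex, and $f,f'$ are Borel functions bounded away from $0$ and $\infty$.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,2)$. Almost surely, the following holds for all admissible pairs $(\nu,\lambda)$.
\begin{enumerate}
\item The unique optimal plan from $\nu$ to $\lambda$ for the cost $|z-p|^2$ is induced by $T=\nabla u$, for a convex function $u\in\mathcal C^1(\R^2)$. The map $T\colon\bar\Omega\to\bar\Omega'$ is continuous and onto.
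\item If $\gamma<\sqrt2$ and $\Omega$ is convex, then $T\colon\bar\Omega\to\bar\Omega'$ is a homeomorphism.
\end{enumerate}
\end{theorem}

Set $\Phi(q)=(2+\gamma^2/2)q-\gamma^2q^2/2$. The relation proposed in \cite{RV13} reads
\begin{equation}\label{e:KPZ}
\dim_H T^{-1}(E)=\Phi\big(\tfrac12\dim_H E\big)
\end{equation}
for compact sets $E$. It predicts in particular that geodesics, which are the preimages of segments, have Euclidean dimension $1+\gamma^2/8$.

\begin{corollary}\label{cor:metric}
Let $\gamma\in(0,\sqrt2)$, let $\Omega$ and $\Omega'$ be discs, and let $f,f'$ be constant. Almost surely, $|T(z)-T(z')|$ is a metric on all of $\bar\Omega$ which induces the Euclidean topology and makes $\bar\Omega$ a flat disc with area measure proportional to $\mu_X$. For almost every chord $E$ of $\Omega'$ in any given direction, the geodesic $T^{-1}(E)$ is a rectifiable arc. In particular \eqref{e:KPZ} is false.
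\end{corollary}

\begin{remark}
The rectifiability in the corollary comes from a soft argument, and nearly all of our work goes into Theorem~\ref{thm:main}. That theorem is qualitative: we obtain no H\"older estimate. We also do not know whether $T$ is injective when $\gamma\geq\sqrt2$.
\end{remark}

The article is organised as follows. In Section~\ref{sec:reduction} we pass to a convenient field and restate continuity as the absence of corners of a convex function. Section~\ref{sec:moments} bounds the multipoint intensities of the chaos. In Section~\ref{sec:chains} we define the almost collinear configurations mentioned above, which we call chains, and show that they are rare. Section~\ref{sec:corner} shows that a corner would make them abundant, which proves the first part of Theorem~\ref{thm:main}. The second part and the corollary are proved in Section~\ref{sec:inverse}.

\section{A reformulation}\label{sec:reduction}

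\subsection{The reference field}

Fix a smooth radial covariance function $\varphi$ with $\varphi(0)=1$, supported in the ball $B_{1/2}$. Let $(Y_l)_{l\geq1}$ be independent smooth stationary centred Gaussian fields with covariances
\[
K_l(z)=\int_{(l-1)\log2}^{l\log2}\varphi(e^rz)\,dr\;.
\]
Thus $Y_l$ has variance $\log2$ and range of dependence $2^{-l}$. For some smooth function $g_*$,
\begin{equation}\label{e:cov}
K^{(k)}(z):=\sum_{l>k}K_l(z)=-\log|2^kz|+g_*(2^kz)\;.
\end{equation}
Put $X_n=Y_1+\dots+Y_n$ and $\rho_n=2^{-\gamma^2n/2}e^{\gamma X_n}$, so that $\E\rho_n(z)^p=2^{n\gamma^2p(p-1)/2}$. Let $\mu^{(k)}$ be the almost sure vague limit of $(\rho_n/\rho_k)\,dz$ as $n\to\infty$, and let $\mu=\mu^{(0)}$.

By construction $\mu=\rho_k\mu^{(k)}$. The restriction of $\mu^{(k)}$ to an open set is determined by the restrictions of $(Y_l)_{l>k}$ to that set, and $4^k\mu^{(k)}(z+2^{-k}\,\cdot\,)$ has the law of $\mu$. We use the following standard facts, valid for $\gamma<2$; see \cite{RV14,BP}.
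\begin{itemize}
\item The measure $\mu$ has no atoms, and $\E\mu$ is Lebesgue measure.
\item The mass of a square has negative moments of all orders. For $p\in(0,1)$ and $r\leq2$ one has $\E\mu(B_r)^p\leq Cr^{\Phi(p)}$.
\item For measurable $F\geq0$ one has Girsanov's formula
\begin{equation}\label{e:girsanov}
\E\int F(z,\mu^{(k)})\,\mu^{(k)}(dz)=\int\E F\big(z,e^{\gamma^2K^{(k)}(z-\cdot)}\mu^{(k)}\big)\,dz\;.
\end{equation}
\end{itemize}

By \cite[Thm~A]{JSW}, two centred Gaussian fields on $U$ whose covariances differ by an element of $H^{2+\eps}_{\rm loc}(U\times U)$ can be coupled so as to differ by a H\"older continuous Gaussian process on any given relatively compact subdomain. On such a subdomain, $\mu_X$ is therefore $\mu$ times a positive continuous function, which can be absorbed into $f$. Exhausting $U$ by countably many subdomains, we see that it suffices to prove Theorem~\ref{thm:main} for $\mu_X=\mu$. We assume this from now on.

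\subsection{Corners}

Let $(\nu,\lambda)$ be admissible. Since $\lambda$ has a density, Brenier's theorem \cite{Bre} shows that the optimal plan is unique and equals $(\nabla v,{\rm id})_\#\lambda$ for a convex function $v$ on $\Omega'$. This function is Lipschitz because $\Omega$ is bounded. Set
\[
u(z)=\sup_{p\in\Omega'}\big(p\cdot z-v(p)\big)\;,\qquad z\in\R^2\;.
\]
Then $\partial u(\R^2)\subset\bar\Omega'$, and $p\in\partial u(\nabla v(p))$ for almost every $p\in\Omega'$. Hence, for Borel sets $A$ and $A'$,
\begin{equation}\label{e:balance}
\partial u(A)\subset A'\quad\Longrightarrow\quad\nu(A)\leq\lambda(A')\;.
\end{equation}

If $u$ is differentiable everywhere, then it is $\mathcal C^1$ by convexity and $T=\nabla u$ induces the optimal plan. The compact set $T(\bar\Omega)$ then has full $\lambda$-measure, so it equals $\bar\Omega'$. If $u$ is not differentiable at some point, strict convexity of $\Omega'$ shows that its subdifferential there contains a segment lying inside $\Omega'$. We call such a point a \emph{corner}. The first part of Theorem~\ref{thm:main} thus says that there are no corners.

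\section{Multipoint bounds}\label{sec:moments}

Dyadic squares of generation $m$ are half-open and have side $2^{-m}$. We write $3Q$ for the union of such a square $Q$ and its eight neighbours. For $0\leq k\leq m$ and $Q$ of generation $m$, put $O=2^{-m}\sup_{3Q}|\nabla(X_m-X_k)|$, so that $X_m-X_k$ oscillates by at most $5O$ on $3Q$. Then
\begin{equation}\label{e:osc}
\E e^{pO}\leq C_p\qquad\text{for every }p>0\;,
\end{equation}
uniformly in $k$, $m$ and $Q$. Indeed, $O\leq\sum_{l\leq m}2^{l-m}\big(2^{-l}\sup_{3Q}|\nabla Y_l|\big)$, and by scaling the terms in brackets have uniformly Gaussian tails.

\subsection{Truncated intensities}

Set $a=(2-\gamma)^2/8$ and fix $R\geq2$. For $\Lambda\geq1$, let $G_\Lambda$ be the event that
\[
\rho_n(z)\leq\Lambda2^{(2-a)n}\;,\qquad|\nabla X_n(z)|\leq\Lambda4^n\qquad\text{for all }n\geq0,\ z\in B_{R+10}\;.
\]

\begin{lemma}\label{lem:good}
One has $\P(G_\Lambda^c)\leq C\Lambda^{-1/2}$.
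\end{lemma}

\begin{proof}
We sum over $n$ and over the at most $C4^n$ squares $Q$ of generation $n$ that meet $B_{R+10}$. By \eqref{e:osc} with $k=0$, the events $O>\Lambda2^n$ and $e^{5\gamma O}>\Lambda^{1/2}2^{an}$ have probability at most $C\Lambda^{-1}8^{-n}$. At the centre $z$ of $Q$, Markov's inequality with exponent $2/\gamma$ gives
\[
\P\big(\rho_n(z)>\Lambda^{1/2}2^{(2-2a)n}\big)\leq\Lambda^{-1/\gamma}\,2^{n(2-\gamma)-n(4-4a)/\gamma}=\Lambda^{-1/\gamma}\,4^{-n}\,2^{-4an/\gamma}\;.
\]
Outside these three events the required bounds hold on $Q$.
\end{proof}

For distinct points $z_1,\dots,z_N$, write $d_1=1$ and $d_j=1\wedge\min_{i<j}|z_j-z_i|$ for $j\geq2$.

\begin{lemma}\label{lem:multi}
For every $N$ and every Borel set $Z\subset B_R^N$,
\[
\E\big[\one_{G_\Lambda}\mu^{\otimes N}(Z)\big]\leq(C\Lambda)^N\int_Z\prod_jd_j^{a-2}\,dz\;.
\]
\end{lemma}

\begin{proof}
Both sides are measures in $Z$ that do not charge the diagonals. It is therefore enough to compare them near a given configuration of distinct points.

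Choose integers $k_j$ with $d_j/8<2^{-k_j}\leq d_j/4$, and small discs $V_j$ around $z_j$ such that
\begin{equation}\label{e:sep}
{\rm dist}(V_i,V_j)>2^{-k_j}\qquad\text{for }i<j\;.
\end{equation}
The $N$ families $(Y_l|_{V_j})_{l>k_j}$ are then jointly Gaussian and uncorrelated, hence independent. The expectation of $\bigotimes_j\mu^{(k_j)}$ on $\prod_jV_j$ is thus Lebesgue measure. On $G_\Lambda$ one has $\mu\leq64\Lambda d_j^{a-2}\mu^{(k_j)}$ on $V_j$. Since each $d_j$ varies by at most a factor $2$ on a small neighbourhood of the configuration, the claim follows.
\end{proof}

Let $S_t$ be the supremum of $\mu([0,1]^2\cap S)$ over all strips $S$ of width $2^{-t}$.

\begin{lemma}\label{lem:strip}
There is $c_1=c_1(\gamma)>0$ such that $\P(S_t>2^{-c_1t})\leq C2^{-c_1t}$ for $t\geq0$. In particular, almost surely $\mu$ charges no line.
\end{lemma}

\begin{proof}
We have $S_t^3\leq\mu^{\otimes3}(Z)$, where $Z$ is the set of triples in the unit square spanning a triangle of area at most $C2^{-t}$. This set has Lebesgue measure at most $C2^{-t}$. The function $\prod_jd_j^{a-2}$ is locally in $L^q$ for $q<2/(2-a)$. Lemma~\ref{lem:multi} and H\"older's inequality therefore give $\E[\one_{G_\Lambda}S_t^3]\leq C\Lambda^32^{-ct}$ for some $c>0$. Take $\Lambda=2^{ct/12}$, and apply Markov's inequality and Lemma~\ref{lem:good}.
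\end{proof}

\subsection{Thin squares}

The next definition involves an integer $b\geq1$ and a constant $\eta=\eta(\gamma)>0$, which is fixed in the proof of Proposition~\ref{prop:thin}.

\begin{definition}
A dyadic square $Q$ of generation $m$ is \emph{$t$-thin} if there are a strip $S$ of width $2^{-m-t}$ and a dyadic square $Q'\subset3Q$ of generation $m+b$ such that
\[
\mu(Q\cap S)\geq2^{-\eta t}\mu(Q')\;.
\]
The union of the $t$-thin squares of generation $m$ is denoted by $\cT_{m,t}$.
\end{definition}

Asking an isolated point to lie in a thin square improves Lemma~\ref{lem:multi} by an exponential factor.

\begin{proposition}\label{prop:thin}
There are $\eta,c_0>0$, depending only on $\gamma$, with the following property. Let $\Theta\subset\{1,\dots,N\}$, and let integers $m_j\geq20$ and $t_j\geq1$ be given for $j\in\Theta$. Let $Z\subset B_R^N$ be a Borel set on which $|z_i-z_j|\geq2^{-m_j/2}$ for all $j\in\Theta$ and $i\neq j$. Then
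\[
\E\Big[\one_{G_\Lambda}\,\mu^{\otimes N}\big\{z\in Z:z_j\in\cT_{m_j,t_j}\ \forall j\in\Theta\big\}\Big]\leq C^N\prod_{j\in\Theta}2^{-c_0t_j}\int_Z\prod_jd_j^{a-2}\,dz\;,
\]
where $C$ depends only on $\gamma$, $R$, $\Lambda$ and $b$.
\end{proposition}

\begin{proof}
We argue near a configuration of distinct points in $Z$, as for Lemma~\ref{lem:multi}, but give $V_j$ the radius $4\cdot2^{-m_j}$ when $j\in\Theta$. The separation assumption ensures that \eqref{e:sep} still holds. It also gives $2^{k_j}\leq8\cdot2^{m_j/2}$ for $j\in\Theta$. Hence $k_j\leq m_j$, and on $G_\Lambda$ the field $X_{k_j}$ oscillates by at most $320\Lambda$ on $3Q$, for every square $Q$ of generation $m_j$ meeting $B_R$.

Put $A=e^{320\gamma\Lambda}$ and drop the index $j$. On $G_\Lambda$, the set $\cT_{m,t}\cap B_R$ is contained in the union $H$ of those squares $Q$ of generation $m$ for which
\begin{equation}\label{e:thin}
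\omega(Q\cap S)\geq A^{-1}2^{-\eta t}\omega(Q')\qquad\text{for some }S,Q'\text{ as above}\;,
\end{equation}
with $\omega=\mu^{(k)}$. Near $z_j$, the measure $\one_H\mu^{(k)}$ is determined by $(Y_l|_{V_j})_{l>k}$, so independence is preserved. It remains to prove that
\begin{equation}\label{e:onepoint}
\E\big[\one_H(z)\,\mu^{(k)}(dz)\big]\leq C2^{-c_0t}\,dz\;.
\end{equation}

By \eqref{e:girsanov}, the density of the left-hand side at $z$ is the probability that the square $Q\ni z$ satisfies \eqref{e:thin} with $\omega=e^{\gamma^2K^{(k)}(z-\cdot)}\mu^{(k)}$. By \eqref{e:cov}, on $3Q$ this measure is within a factor $Ce^{5\gamma O}$ of a random multiple of $|z-z'|^{-\gamma^2}\mu^{(m)}(dz')$. Rescale $Q$ to the unit square. Then $\mu^{(m)}$ becomes a multiple of a copy $\tilde\mu$ of $\mu$, and $z$ becomes a point $\tilde z$.

Since $\gamma<2$, we can fix $q>1$ with $q\gamma^2<2+\gamma^2/2$. Put $I=\int_{[0,1]^2}|\tilde z-z'|^{-q\gamma^2}\tilde\mu(dz')$, and let $\tilde S_t$ be the variable $S_t$ formed with $\tilde\mu$. By H\"older's inequality, \eqref{e:thin} implies
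\[
\tilde S_t^{\,1-1/q}\,W\geq C^{-1}2^{-\eta t}\;,\qquad W=e^{10\gamma O}\,I^{1/q}\,\max_{Q'}\tilde\mu(Q')^{-1}\;,
\]
where $Q'$ runs over the squares of generation $b$ in $[-1,2)^2$. For small $p>0$ we have $\Phi(p)>pq\gamma^2$, so a dyadic decomposition around $\tilde z$ gives
\[
\E I^p\leq C\sum_{n\geq0}2^{n(pq\gamma^2-\Phi(p))}\leq C\;.
\]
The other two factors of $W$ have bounded moments of all orders. So $W$ has a bounded moment of some positive order depending only on $\gamma$.

Choose $\eta=c_1(1-1/q)/2$. Then \eqref{e:thin} forces either $\tilde S_t>2^{-c_1t}$ or $W\geq C^{-1}2^{\eta t}$. Lemma~\ref{lem:strip} and Markov's inequality give \eqref{e:onepoint}.
\end{proof}

\section{Counting chains}\label{sec:chains}

Let $\kappa\geq3$ be an integer such that
\begin{equation}\label{e:kappa}
2^{c_2\kappa}\geq288\;,\qquad c_2=c_0\wedge(a/16)\;,
\end{equation}
and set $M=2^{3\kappa}$ and $s_i=M^{-i}$. These quantities depend only on $\gamma$. The definitions below involve two further integers $i_0,L\geq10$, and we use Section~\ref{sec:moments} with $R=b=L$. In this section, constants $C$ may depend on $i_0$, $L$ and $\Lambda$.

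A \emph{pattern} $\pi$ of depth $n>i_0$ is a pair of sets $I^-,I^+\subset\{i_0,\dots,n\}$, both containing $i_0$, with $n\in I^+$. We call their elements left and right levels. List the elements of the disjoint union as $i_1\leq\dots\leq i_N$, putting left before right in case of a tie. Thus the index $1$ is left, while $2$ and $N$ are right.

For $j\geq3$, let $\alpha(j)$ be the last index before $j$ on the same side, and $\beta(j)$ the last index before $j$ on the opposite side. Define $\Delta_j\geq0$ by letting $i_j+\Delta_j$ be the next level on the side of $j$, or $n$ if there is none. On each side, the $\Delta_j$ add up to $n-i_0$. Finally put
\[
t_j=\kappa\Delta_j\;,\qquad m_j=3\kappa i_j+t_j\;.
\]

Consider points $z_j=(\xi_j,\zeta_j)\in B_L$, $j=1,\dots,N$. We call them \emph{nested} if $\xi_1<\xi_2$ and each $\xi_j$ with $j\geq3$ lies strictly between $\xi_{\alpha(j)}$ and $\xi_{\beta(j)}$. The left points then move to the right, the right points move to the left, and the two groups never cross. Set $r_1=1$, $r_2=\xi_2-\xi_1$ and
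\begin{align*}
r_j&=|\xi_j-\xi_{\alpha(j)}|\wedge|\xi_j-\xi_{\beta(j)}|\qquad(j\geq3)\;,\\
e_j&=\min\Big(\{s_{i_j}r_j\}\cup\big\{s_{i_k}|\xi_k-\xi_j|:k\geq3,\ j\in\{\alpha(k),\beta(k)\}\big\}\Big)\;,\\
\Theta(\xi)&=\big\{\text{right indices }j:\Delta_j\geq L\text{ and }|\xi_k-\xi_j|\geq2^{-t_j/2}\text{ for all }k\neq j\big\}\;.
\end{align*}

\begin{definition}\label{def:chain}
A configuration $z\in B_L^N$ is a \emph{chain} with pattern $\pi$ if the following hold.
\begin{enumerate}
\item It is nested, and $|\zeta_2-\zeta_1|\leq Lr_2$.
\item There is an affine function $\ell$ with $|\zeta_j-\ell(\xi_j)|\leq L6^{\Delta_j}e_j$ for all $j$.
\item One has $z_j\in\cT_{m_j,t_j}$ for all $j\in\Theta(\xi)$.
\end{enumerate}
The (random) set of chains with pattern $\pi$ is denoted by $Z_\pi$.
\end{definition}

\begin{proposition}\label{prop:count}
Almost surely, for all $i_0$ and $L$,
\[
\sum_\pi w_\pi<\infty\;,\qquad w_\pi=\mu^{\otimes N}(Z_\pi)\prod_{j=1}^N\frac L{s_{i_j}}\;,
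\]
where the sum runs over the patterns of all depths.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:good}, it suffices to show that $\sum_\pi\E[\one_{G_\Lambda}w_\pi]<\infty$ for fixed $i_0$, $L$ and $\Lambda$.

Fix a pattern and nested abscissae $\xi$. We first bound the volume of the set $V$ of ordinates $\zeta\in[-L,L]^N$ allowed by the first two conditions. Let $V_0$ be the set of $\zeta\in\R^N$ such that $|\zeta_j-\ell(\xi_j)|\leq e_j$ for some affine $\ell$ and all $j$. Then $V$ is covered by $\prod_jL6^{\Delta_j}\leq L^N36^n$ translates of $V_0$.

For $k\geq3$ write $d=|\xi_k-\xi_{\alpha(k)}|$ and $d'=|\xi_k-\xi_{\beta(k)}|$. Linear interpolation is exact for $\ell$, so on $V_0$
\[
\Big|\zeta_k-\frac{d'\zeta_{\alpha(k)}+d\,\zeta_{\beta(k)}}{d+d'}\Big|\leq e_k+\frac{d'e_{\alpha(k)}+d\,e_{\beta(k)}}{d+d'}\leq s_{i_k}\Big(r_k+\frac{2dd'}{d+d'}\Big)\leq3s_{i_k}r_k\;.
\]
In each translate, $\zeta_k$ is thus confined to an interval of length $6s_{i_k}r_k$ once the earlier ordinates are given. Since also $|\zeta_1|\leq L$ and $|\zeta_2-\zeta_1|\leq Lr_2$ on $V$, we obtain
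\[
|V|\leq C^N36^n\prod_js_{i_j}r_j\;.
\]

Nestedness implies $d_j\geq r_j/(2L)$. We split the configurations according to the value of $\Theta(\xi)$ and apply Proposition~\ref{prop:thin}, which is allowed because $m_j\geq t_j\vee20$. The factors $s_{i_j}$ cancel, and we get
\begin{equation}\label{e:main}
\E[\one_{G_\Lambda}w_\pi]\leq C^N36^n\int\prod_{j\in\Theta(\xi)}2^{-c_0t_j}\prod_jr_j^{a-1}\,d\xi\;,
\end{equation}
the integral being over nested $\xi\in[-L,L]^N$. We write $r_j^{a-1}=r_j^{a/4}\,r_j^{a/4}\,r_j^{a/2-1}$ and use the three factors in different ways.

The first factor handles the right indices $j<N$ outside $\Theta(\xi)$. Let $j'$ be the next right index after such a $j$. The neighbours of $\xi_j$ among the abscissae are $\xi_{j'}$ and, if $j\geq3$, $\xi_{\alpha(j)}$. So either $\Delta_j<L$ or $r_j\wedge r_{j'}\leq2^{-t_j/2}$. In both cases $(r_jr_{j'})^{a/8}\leq C2^{-at_j/16}$. Each index occurs in at most two of the pairs $(j,j')$, and the $t_j$ of the right indices add up to $\kappa(n-i_0)$. Therefore
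\[
\prod_{j\in\Theta(\xi)}2^{-c_0t_j}\prod_jr_j^{a/4}\leq C^N2^{-c_2\kappa n}\;.
\]

The second factor absorbs the constants. Nestedness gives $\sum_{j\geq3}|\xi_j-\xi_{\alpha(j)}|\leq r_2$, so $\sum_jr_j\leq5L$. By the inequality of arithmetic and geometric means, $\prod_jr_j^{a/4}\leq(5L/N)^{aN/4}$.

The third factor is integrable. Integrating out $\xi_N,\dots,\xi_1$ in this order gives $\int\prod_jr_j^{a/2-1}\,d\xi\leq C^N$.

Since $\sup_NC^NN^{-aN/4}<\infty$, it follows from \eqref{e:main} and \eqref{e:kappa} that
\[
\E[\one_{G_\Lambda}w_\pi]\leq C\,36^n\,2^{-c_2\kappa n}\leq C8^{-n}\;.
\]
There are at most $4^n$ patterns of depth $n$, so the sum converges.
\end{proof}

\section{Sampling near a corner}\label{sec:corner}

The law of $\mu$ is invariant under exchanging the two coordinates. We fix a realisation of $\mu$ that charges no line and satisfies the conclusion of Proposition~\ref{prop:count} both before and after this exchange. The field plays no further role in this section.

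Suppose that the potential $u$ of some admissible pair has a corner. We choose orthonormal coordinates $z=(x,y)$ centred at the corner, with corresponding coordinates $p=(\sigma,\tau)$ on the target, and we subtract an affine function from $u$, translating $\Omega'$ accordingly. In this way we arrange that, for some $D>0$,
\[
u(0)=0\;,\qquad\{0\}\times[-2D,2D]\subset\partial u(0)\cap\Omega'\;.
\]
In particular
\begin{equation}\label{e:crease}
u(x,y)\geq2D|y|\;.
\end{equation}
Exchanging the original coordinates $(\xi,\zeta)$ if necessary, we may also assume that the positive $x$-axis makes an angle of at most $\pi/4$ with the positive $\xi$-axis.

Fix $i_0\geq10$ so large that $Ms_{i_0}\leq(D\wedge1)/1000$ and that the rectangles
\[
P_i^\pm=\{s_i\leq\pm\sigma\leq2s_i,\ |\tau|\leq D\}\;,\qquad i\geq i_0\;,
\]
lie in $\Omega'$. Constants in this section may depend on all the objects fixed so far, but not on $L$, which is chosen last.

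\subsection{Marked levels}

Let $z_i=(x_i,y_i)\in\Omega$, $i\geq i_0$, be any sequence such that $y_i\neq0$ and $\partial u(z_i)$ meets $P_i^+$. Put $h_i=u(z_i)$, so that $0<|y_i|\leq h_i/(2D)$. We say that the level $i$ is \emph{marked} if $i=i_0$ or $h_i\leq h_{i-1}/6$.

\begin{lemma}\label{lem:geom}
There is a constant $C_1$ such that every such sequence has the following properties.
\begin{enumerate}
\item One has $0<h_i\leq4s_ix_i$ for all $i$, and infinitely many levels are marked.
\item If $l<i$ are consecutive marked levels, then $x_l>x_i$ and
\[
h_l\leq16M\,6^{i-l}s_i(x_l-x_i)\;,\qquad h_i\leq16Ms_i(x_l-x_i)\;.
\]
\item If moreover $0<\eps\leq x_i\wedge(x_l-x_i)$, then $\partial u\big(B(z_i,3s_i\eps)\big)\subset\{|\sigma|\leq C_1s_i\}$. For $i=i_0$ this inclusion holds for all $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\sigma_i,\tau_i)\in\partial u(z_i)\cap P_i^+$. By \eqref{e:crease}, $|\tau_iy|\leq u(x,y)/2$ everywhere. The subgradient inequality at $z_i$ therefore gives
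\begin{equation}\label{e:basic}
2\sigma_i(x-x_i)\leq3u(x,y)-h_i\qquad\text{for all }(x,y)\;.
\end{equation}
At the origin this yields $h_i\leq4s_ix_i\leq CM^{-i}$. If only finitely many levels were marked, we would have $h_i\geq c6^{-i}$, which is impossible since $M>6$. This proves the first claim.

For the second, put $\delta=h_{i-1}/s_{i-1}$. Since $i$ is marked, \eqref{e:basic} at level $i-1$, evaluated at $z_i$, gives
\begin{equation}\label{e:gap}
x_{i-1}-x_i\geq\delta/8\;.
\end{equation}
It also follows from \eqref{e:basic} that $x_j-x_k\leq3h_j/(2s_k)$ for all $j,k$. If $l<i-1$, this gives $x_{i-1}-x_l\leq3\delta/(2M)\leq\delta/16$. As the levels strictly between $l$ and $i$ are unmarked, $h_j\leq6^{i-1-j}h_{i-1}$ for $l\leq j<i$. Hence
\begin{equation}\label{e:delta}
\frac\delta{16}\leq x_l-x_i\leq\sum_{j=l}^{i-1}\frac{3h_j}{2s_{j+1}}\leq\frac32M\delta\sum_{k\geq0}\Big(\frac6M\Big)^k\leq2M\delta\;.
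\end{equation}
Thus $h_{i-1}=Ms_i\delta\leq16Ms_i(x_l-x_i)$, and both bounds follow.

For the third claim, let $z=(x,y)\in B(z_i,3s_i\eps)$ and $(\sigma,\tau)\in\partial u(z)$. Since $u(z)\geq0$ and $\tau$ is bounded,
\[
\sigma(x'-x)\leq u(x',y')+C(|y|+|y'|)\qquad\text{for all }(x',y')\;.
\]
Take first $(x',y')=z_{i-1}$. By \eqref{e:gap} and \eqref{e:delta}, $x_{i-1}-x\geq\delta/8-6Ms_i\delta\geq\delta/16$. The right-hand side is at most $C(h_{i-1}+s_i\eps)\leq Cs_i\delta$, so $\sigma\leq Cs_i$. Take next $(x',y')=0$. Since $x\geq x_i/2$ and $|y|\leq Cs_ix_i$, we get $-\sigma\leq Cs_i$. For $i=i_0$ the inclusion holds for large $C_1$ because $\Omega'$ is bounded.
\end{proof}

The lemma applies equally to the rectangles $P_i^-$, with $x$ replaced by $-x$.

\subsection{From corners to chains}

Let $\nu_i^\pm$ be the image under $\nabla v$ of $\lambda$ conditioned on $P_i^\pm$. Since $\lambda(P_i^\pm)\geq cs_i$, we have
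\begin{equation}\label{e:dom}
\nu_i^\pm\leq Cs_i^{-1}\mu\;.
\end{equation}
For $\nu_i^\pm$-almost every $z=(x,y)$, we have $z\in\Omega$, $y\neq0$ and $\partial u(z)\cap P_i^\pm\neq\emptyset$.

We need to discard a small set of points. Given $i\geq i_0$ and an integer $\Delta\geq L$, put $t=\kappa\Delta$ and $m=3\kappa i+t$. Let $\mathcal Q_{i,\Delta}$ be the set of squares $Q$ of generation $m$ that meet $\Omega$, are \emph{not} $t$-thin, and satisfy $\partial u(3Q)\subset\{|\sigma|\leq C_1s_i\}$. Define
\[
E_i=\bigcup_{\Delta\geq L}\ \bigcup_{Q\in\mathcal Q_{i,\Delta}}Q\cap\{|y|\leq2^{-m-t-1}\}\;.
\]

\begin{lemma}\label{lem:exc}
If $L$ is large enough, then $\nu_i^+(E_i)\leq1/2$ for all $i\geq i_0$.
\end{lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, for large $L$ each $Q\in\mathcal Q_{i,\Delta}$ admits a dyadic square $Q'\subset3Q\cap\Omega$ of generation $m+L$. These squares overlap at most nine times. By \eqref{e:balance}, their union has $\nu$-measure at most $\lambda(|\sigma|\leq C_1s_i)\leq Cs_i$. As no $Q\in\mathcal Q_{i,\Delta}$ is thin,
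\[
\sum_{Q\in\mathcal Q_{i,\Delta}}\mu\big(Q\cap\{|y|\leq2^{-m-t-1}\}\big)\leq2^{-\eta t}\sum_{Q\in\mathcal Q_{i,\Delta}}\mu(Q')\leq C2^{-\eta\kappa\Delta}s_i\;.
\]
Summing over $\Delta\geq L$ and using \eqref{e:dom} gives $\nu_i^+(E_i)\leq C2^{-\eta\kappa L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
Assume that there is a corner, and take $L$ large. On an auxiliary probability space, sample independent points $z_i^\pm$, $i\geq i_0$. The point $z_i^-$ has law $\nu_i^-$, and $z_i^+$ has law $\nu_i^+$ conditioned on the complement of $E_i$. By \eqref{e:dom} and Lemma~\ref{lem:exc}, both laws are bounded by $Ls_i^{-1}\mu$.

Mark the levels of each of the two sequences. If $n>i_0$ is marked on the right, the marked levels up to $n$ form a pattern $\pi$. Relabel the corresponding points as $z_1,\dots,z_N$, in the order of Section~\ref{sec:chains}. We claim that they form a chain, and check the three conditions of Definition~\ref{def:chain}.

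\emph{First condition.} For consecutive marked levels $l<i$ we have $6^{i-l}s_i\leq s_{i_0}$. Lemma~\ref{lem:geom} and the choice of $i_0$ therefore give
\[
|y_j-y_k|\leq\tfrac12|x_j-x_k|
\]
for consecutive points on one side, hence for any two points on one side. For points on opposite sides the same bound follows from $|y_j|\leq|x_j|/2$. By our assumption on the axes, $\xi_j-\xi_k$ has the sign of $x_j-x_k$, and
\begin{equation}\label{e:compare}
\tfrac13|x_j-x_k|\leq|\xi_j-\xi_k|\leq|z_j-z_k|\leq2|x_j-x_k|\;.
\end{equation}
The $x$-coordinates are positive and decreasing on the right, and negative and increasing on the left. So the points are nested and $|\zeta_2-\zeta_1|\leq6r_2$.

\emph{Second condition.} Let $\ell$ be the affine function whose graph is the $x$-axis, so that $|\zeta_j-\ell(\xi_j)|\leq2|y_j|$. Lemma~\ref{lem:geom} gives $|y_j|\leq Cs_{i_j}|x_j|$, and also $|y_j|\leq Cs_{i_j}|x_j-x_{\alpha(j)}|$ when $j\geq3$. Moreover $|x_j|$ is bounded, and it is at most $|x_j-x_k|$ for every $k$ on the opposite side. Thus $|y_j|\leq Cs_{i_j}r_j$.

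Now let $j\in\{\alpha(k),\beta(k)\}$. Let $i'$ be the first marked level after $i_j$ on the side of $j$, which may exceed $n$, and let $x'$ be the $x$-coordinate of its point. Then $i'\geq i_j+\Delta_j\geq i_k$. Also $|x_j-x'|\leq|x_j-x_k|$, since $z_k$ is either that point or on the opposite side. As $M>6$,
\begin{equation}\label{e:offset}
|y_j|\leq C6^{i'-i_j}s_{i'}|x_j-x'|\leq C6^{\Delta_j}s_{i_k}|x_j-x_k|\;.
\end{equation}
Altogether $|y_j|\leq C6^{\Delta_j}e_j$, as required.

\emph{Third condition.} Let $j\in\Theta(\xi)$. Write $i,\Delta,t,m$ for $i_j,\Delta_j,t_j,m_j$, and let $Q\ni z_j$ be the square of generation $m$. Its side is $s_i\eps$ with $\eps=2^{-t}$, so $3Q\subset B(z_j,3s_i\eps)$.

By \eqref{e:compare}, $|x_j-x_k|\geq2^{-t/2-1}\geq\eps$ for all $k\neq j$. Since $\Delta>0$, there is a later right point, so also $x_j\geq\eps$. The third part of Lemma~\ref{lem:geom} gives $\partial u(3Q)\subset\{|\sigma|\leq C_1s_i\}$. Applying \eqref{e:offset} with $k$ the next right index, we find
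\[
|y_j|\leq C6^\Delta s_{i+\Delta}=C(6/2^\kappa)^\Delta\,2^{-m-t}\leq2^{-m-t-1}\;,
\]
because $\kappa\geq3$ and $\Delta\geq L$. Since $z_j\notin E_i$, the square $Q$ must be $t$-thin. This proves the claim.

For a fixed pattern $\pi$, the probability that the points sampled at its levels form a chain is at most $w_\pi$, by independence. The expected number of marked right levels $n>i_0$ is therefore at most $\sum_\pi w_\pi$, which is finite by Proposition~\ref{prop:count}. But by Lemma~\ref{lem:geom} there are almost surely infinitely many of them. Hence $u$ has no corner.
\end{proof}

\section{The inverse map}\label{sec:inverse}

Injectivity requires a lower bound on the mass of all thin rectangles at once. Uniform control of the chaos along lines was obtained for $\gamma<0.28$ in \cite{FJ}. We only need one side of the estimate, so we can truncate the density and reach $\gamma<\sqrt2$. The combination of concentration at each scale with a net of lines follows Shmerkin and Suomala \cite{SS}.

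\begin{lemma}\label{lem:lower}
Let $\gamma<\sqrt2$ and $R,r>0$. Almost surely there is $c>0$ such that $\mu(A)\geq c|A|$ for every closed rectangle $A\subset B_R$ with a side of length $r$.
\end{lemma}

\begin{proof}
Choose $\theta\in(\gamma^2/2,1)$ and $\eps>0$ with $\theta(1+2\eps)<1$. For an integer $m_0\geq1/\eps$, set
\[
m_{k+1}=m_k+\lceil\eps m_k\rceil\;,\qquad f_k=(\rho_{m_k}/\rho_{m_0})\wedge2^{\theta m_k}\;,\qquad F_k=\inf_J\int_Jf_k\;,
\]
where $J$ runs over the segments of length $r$ in $B_R$. Then $F_0=r$. We show that $\P(\inf_kF_k\geq r/2)\to1$ as $m_0\to\infty$.

Write $m=m_k$, $m'=m_{k+1}$ and $\psi=(\rho_{m'}/\rho_m)\wedge2^{\theta(m'-m)}$, so that $f_{k+1}\geq f_k\psi$. For small $p>0$ and small $c>0$,
\[
1-\E\psi\leq2^{-p\theta(m'-m)}\,\E(\rho_{m'}/\rho_m)^{1+p}\leq2^{-cm}\;.
\]
We also require $3c\leq1-\theta(1+2\eps)$.

Fix $J$, condition on $Y_1,\dots,Y_m$, and put $F=\int_Jf_k$. Cut $J$ into consecutive pieces $J_i$ of length $2^{-m}$, the last one possibly shorter, and let $W_i=\int_{J_i}f_k\psi$. The $W_i$ with even indices are independent, as are those with odd indices. Moreover
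\[
\sum_i\E W_i\geq(1-2^{-cm})F\;,\qquad\sum_i\E W_i^2\leq\E\psi^2\sum_i\Big(\int_{J_i}f_k\Big)^2\leq2^{\theta m'-m}F\;.
\]
A sum of independent nonnegative variables $W_i$ falls below its mean by $x$ with probability at most $\exp(-x^2/(2\sum_i\E W_i^2))$. (This follows from $e^{-y}\leq1-y+y^2/2$ for $y\geq0$.) Applying this to each parity with $x=2^{-cm}F$, we get
\[
\int_Jf_{k+1}\geq(1-3\cdot2^{-cm})F
\]
outside an event of conditional probability at most $2\exp(-2^{cm}F/2)$.

On $G_\Lambda$ with $\Lambda=2^{m_0}$, the function $f_{k+1}$ has Lipschitz constant at most $C2^{4m'}$. Take a union bound over a $2^{-5m'}$-net of segments, which has at most $C2^{Cm}$ elements. It follows that on $G_\Lambda\cap\{F_k\geq r/2\}$,
\[
F_{k+1}\geq(1-3\cdot2^{-cm})F_k-C2^{-m}\;,
\]
outside an event of probability at most $C2^{Cm}\exp(-2^{cm}r/4)$. The errors and the probabilities are summable in $k$, with sums tending to $0$ as $m_0\to\infty$. Together with Lemma~\ref{lem:good}, this proves the assertion about $\inf_kF_k$.

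Almost surely, then, there is an $m_0$ such that $\int_J\rho_{m_k}\geq(r/2)\inf_{B_R}\rho_{m_0}$ for all $k$ and $J$. Slicing $A$ into segments gives $\int_A\rho_{m_k}\geq c|A|$. Since $A$ is compact, this bound passes to the vague limit.
\end{proof}

What remains is the classical planar argument comparing the mass of a strip with the area of its image; see for example \cite{FL,JMM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
We may assume that the conclusion of Lemma~\ref{lem:lower} holds for all rational $R$ and $r$. Suppose that $T$ takes the same value at two points of $\bar\Omega$. By convexity of $u$, it is then constant on the segment joining them.

After changing coordinates and subtracting an affine function, we have $u\geq0$, and both $u$ and $\nabla u$ vanish on $[-2r,2r]\times\{0\}\subset\bar\Omega$ for some rational $r>0$. Since $\Omega$ is convex, we can orient the $y$-axis so that the interior of $A_w=[0,r]\times[0,w]$ lies in $\Omega$ for small $w$.

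Let $\omega(w)$ be the maximum of $|\nabla u|$ on $[-2r,2r]\times[0,w]$. By the first part of the theorem, $\omega(w)\to0$ as $w\to0$. On this larger rectangle $0\leq u\leq w\,\omega(w)$, so convexity in $x$ gives $|\partial_xu|\leq w\,\omega(w)/r$ on $A_w$. Since $\mu$ charges no line, Lemma~\ref{lem:lower} and \eqref{e:balance} yield
\[
cw\leq\nu(A_w)\leq Cw\,\omega(w)^2\;,
\]
which fails for small $w$. So $T$ is a continuous bijection between compact sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
By Theorem~\ref{thm:main}, $T$ is a homeomorphism sending $\nu$ to normalised Lebesgue measure, which gives the claims about the metric.

On $\Omega'$ we have $T^{-1}=\nabla v$. Being Lipschitz, $v$ extends to a finite convex function on $\R^2$, whose distributional Hessian is a locally finite measure. Hence $T^{-1}\in BV(\Omega')$. A function of bounded variation has finite essential variation on almost every line in a given direction \cite[Sec.~3.11]{AFP}, and for a continuous function this is the pointwise variation. For almost every chord $E$, the set $T^{-1}(E)$ is therefore a rectifiable arc. Its dimension is $1$, whereas $\Phi(1/2)=1+\gamma^2/8$.
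\end{proof}

\end{document}
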